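\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RG}{{\rm R}\Gamma}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

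\begin{document}

\title{The least degree of a cohomologically stable space curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with an error of at most one, the least degree of a smooth curve of large genus in $\oP^3$ with $H^0(N(-2))=0$, and we decide exactly when the natural bound on the genus of such a curve is attained. Up to a bounded error in the degree, we also determine when the associated pseudo-hyperk\"ahler manifolds of smooth real curves are nonempty.
\end{abstract}

\subjclass{14H50, 14C05, 53C26}

\maketitle

A curve $C\subset\oP^3$ with normal bundle $N$ is called \emph{cohomologically stable}, and here simply \emph{stable}, if $H^0(C,N(-2))=0$. Let $\sigma$ be the antiholomorphic involution of $\oP^3$ induced by a quaternionic structure on $\cx^4$. Bielawski \cite{Sigma} showed that the $\sigma$-invariant stable curves avoiding a fixed real line form a pseudo-hyperk\"ahler manifold. Bielawski and Peternell \cite{BP} assembled these manifolds, as the line varies, into a single Kronecker structure on the Hilbert scheme. These results leave open for which degrees $d$ and genera $g$ stable curves exist.

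The question is an old one in algebraic geometry, because a stable curve has semistable normal bundle and can be moved so as to meet a quadric in $2d$ general points. Let $D_P(g)$ be the least degree of a smooth connected stable curve of genus $g$. Ellia \cite{Ell} showed that curves with a linear Hilbert--Burch matrix are stable. Ellingsrud and Hirschowitz \cite{EH} announced that $\limsup D_P(g)g^{-2/3}\leq(9/8)^{1/3}$. Further results and constructions are in \cite{Per,Fl,BBEM}, and Larson \cite{Lar} settled the question for general Brill--Noether curves. To our knowledge, no estimate of $D_P(g)$ with bounded error was known.

For $d\geq3$ put
$$m=\lfloor\sqrt{2d}\rfloor,\qquad a=d-\binom{m+1}2,\qquad G_n(d)=1+dn-\binom{n+3}3,$$
$$B(d)=\min\{G_{m-2}(d),G_{m-1}(d)\}.$$
Let $D(g)$ be the least $d\geq 3$ with $B(d)\geq g$. One has $D(g)=\frac12(3g)^{2/3}+(3g)^{1/3}+O(1)$. A standard argument of Castelnuovo type gives $g\leq B(d)$ for stable curves, so that $D_P(g)\geq D(g)$ for $g\geq1$. We prove that this bound is never off by more than one in large genus.

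\begin{main}\label{A}
If $g$ is sufficiently large, then smooth connected stable curves of genus $g$ exist in every degree $d\geq D(g)+1$. Hence
$$D_P(g)=D(g)\qquad\text{or}\qquad D_P(g)=D(g)+1.$$
The first alternative holds for a set of genera of lower density at least $11/16$, and the second for a set of positive lower density.
\end{main}

On the boundary $g=B(d)$ we obtain a complete answer. Put $m^*=m$ if $a\geq0$, and $m^*=m+1$ if $a<0$.

\begin{main}\label{B}
Let $d\geq3$. A smooth connected stable curve of degree $d$ and genus $B(d)$ exists if and only if
$$(m^*)^2-4m^*|a|-4a^2\leq\gcd(m^*,a)^2.$$
\end{main}

Thus the bound is attained when $|a|/m^*\geq(\sqrt2-1)/2$. Below this threshold it is attained only along the multiples of the solutions of a Pell equation.

\begin{main}\label{C}
There is a constant $c$ such that, for $g$ sufficiently large and $d\geq D(g)+c$, a smooth connected $\sigma$-invariant stable curve of degree $d$ and genus $g$ exists if and only if $d+g$ is odd.
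\end{main}

Such a curve can be moved off any given real line by $GL(2,{\mathbb H})$, so the corresponding pseudo-hyperk\"ahler manifold, of dimension $4d$, is nonempty. We do not decide between the two alternatives of Theorem \ref{A} for every $g$, and we have not computed the implied constants.

The paper has four sections. The first translates stability into the nondegeneracy of a quadratic form built from a matrix over an exterior algebra. The second contains the main step, a proof that this form is generically nondegenerate in an explicit range. In the third we find obstructions and prove Theorem \ref{B}. In the last we attach plane curves to the curves already constructed and prove Theorems \ref{A} and \ref{C}. We work over $\cx$.

\section{Stable complexes on $\oP^3$}

For bounded complexes of coherent sheaves $F,G$ on $\oP^3$ put
$$h(F,G)=\sum_i\dim\Ext^i(F,G(-2)).$$
Serre duality gives $h(F,G)=h(G,F)$. We call a complex $K$ \emph{stable} if $h(K,K)=0$. If $C$ is a smooth curve, then $\Ext^{i+1}(\sI_C,\sI_C(-2))\simeq H^i(N(-2))$ by the local-to-global spectral sequence, and $\chi(N(-2))=0$. Hence $C$ is stable if and only if $\sI_C$ is.

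\subsection{Beilinson complexes}
We use the description of complexes on $\oP^3$ by the exterior algebra $\Lambda=\bigoplus\Lambda^i$ of $\cx^4$, as in \cite{Bei,EFS}. Let $x$ be the tautological section of $\Lambda^1\otimes\sO(1)$. For $0\leq i\leq3$ let $E_i\simeq\Omega^i(i)$ be the image of the right multiplication by $x$,
$$\Lambda^{3-i}\otimes\sO(-1)\to\Lambda^{4-i}\otimes\sO.$$
Left multiplication identifies $\Hom(E_i,E_j)$ with $\Lambda^{i-j}$, and there are no higher extensions between the $E_i$. Note that $E_3=\sO(-1)$ and $E_0=\sO$.

\begin{definition}
Let $U,R,W,V$ be vector spaces of dimensions $u,r,w,v$. A \emph{Beilinson complex of type $(u,r,w,v)$} is a complex $K$, placed in degrees $-1$ and $0$, of the form
$$\sA=(U\otimes E_3)\oplus(R\otimes E_2)\stackrel{\varphi}{\longrightarrow}\sB=(W\otimes E_1)\oplus(V\otimes E_0),\qquad\varphi=\begin{pmatrix}\Phi&\mu\\L&\Psi\end{pmatrix}.$$
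\end{definition}

The entries of $\mu$ lie in $\Lambda^1$, those of $\Phi$ and $\Psi$ in $\Lambda^2$, and those of $L$ in $\Lambda^3$. The rank of $K$ is $v+3w-u-3r$, and
\begin{equation}\label{chi}
\bigl(\chi(K(-3)),\chi(K(-2)),\chi(K(-1)),\chi(K)\bigr)=(u,-r,-w,v).
\end{equation}
The duality $K\mapsto K^\vee(-1)[1]$ preserves stability, reverses the type and changes the sign of the rank.

Consider now matrices in the opposite direction:
$$\xi=\begin{pmatrix}X&0\\Z&Y\end{pmatrix},\quad X\in\Hom(W,U),\quad Y\in\Hom(V,R),\quad Z\in\Hom(W,R)\otimes\Lambda^1.$$

\begin{proposition}\label{criterion}
$K$ is stable if and only if $\varphi\xi\varphi=0$ implies $\xi=0$.
\end{proposition}

\begin{proof}
Let $P=(U\oplus R)\otimes\Lambda$ and $P'=(W\oplus V)\otimes\Lambda$ be the free graded right modules with $U,R,W,V$ in degrees $1,0,-1,-2$. Then $\varphi$ is a homomorphism $P\to P'$ of degree $0$, and the $\xi$ are the homomorphisms $P'\to P$ of degree $2$. Let $M$ be the module with components $(M_0,\dots,M_3)=(P_0,P_1,P_2',P_3')$, where the multiplication $M_1\otimes\Lambda^1\to M_2$ is $p\otimes e\mapsto\varphi(p)e$. Splicing the Koszul resolutions of $\sA$ and $\sB$ shows that $K$ is quasi-isomorphic to
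$$K_M=\bigl[M_0\otimes\sO(-2)\to M_1\otimes\sO(-1)\to M_2\otimes\sO\to M_3\otimes\sO(1)\bigr],$$
placed in degrees $-2,\dots,1$, with differential given by $x$.

For any module $M$ living in degrees $0,\dots,3$, Bott's formula gives
$$\RHom(E_j,K_M(-2))=M_j[-1],$$
naturally in $M$. An element $e\in\Lambda^1=\Hom(E_{j+1},E_j)$ therefore induces a natural map $M_j\to M_{j+1}$. By Yoneda's lemma and $SL_4$-equivariance, this map is the multiplication by $c_je$ for a constant $c_j$. Taking $M=\Lambda/\Lambda^4$, for which $K_M(-2)\simeq\sO[-1]$, we see that $c_j\neq0$. After rescaling the identifications we may assume that $c_j=1$.

It follows that $\RHom(\sB,K(-2))$ and $\RHom(\sA,K(-2))$ are concentrated in degree $1$, where they equal
$$\Hom_\Lambda(P',P)_2\qquad\text{and}\qquad\Hom_\Lambda(P,P')_2,$$
and that the map between them induced by $\varphi$ is $\xi\mapsto\varphi\xi\varphi$. Both spaces have dimension $uw+rv+4rw$, and the claim follows.
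\end{proof}

\begin{lemma}\label{square}
If $\varphi$ is general among the matrices of its type, then $\varphi\xi\varphi=0$ implies $\xi\varphi\xi=0$.
\end{lemma}

\begin{proof}
Let $U,W$ be odd and $R,V$ even. All our matrices are then even supermatrices, so the supertrace $\str$ is cyclic. With values in $\Lambda^4\simeq\cx$, it pairs $\Hom_\Lambda(P,P')_k$ perfectly with $\Hom_\Lambda(P',P)_{4-k}$. Hence
$$b_\varphi(\xi,\xi')=\str(\varphi\xi\varphi\xi')$$
is a symmetric form with radical $\{\xi:\varphi\xi\varphi=0\}$. Near a general $\varphi$ the radicals form a vector bundle. Given $\varphi'$, extend $\xi$ to a section $\xi_t$ of this bundle along $\varphi+t\varphi'$. Differentiating $b_{\varphi+t\varphi'}(\xi_t,\xi_t)=0$ at $t=0$ gives $\str(\varphi'\xi\varphi\xi)=0$. Since $\varphi'$ is arbitrary, $\xi\varphi\xi=0$.
\end{proof}

\subsection{From complexes to curves}
The numbers $G_n(d)$, $n\geq0$, form a concave sequence, and $B(d)$ is the second largest of them. We have
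\begin{equation}\label{growth}
|a|\leq\tfrac{m+1}2,\qquad G_{m-1}(d)-G_{m-2}(d)=a,\qquad B(d+1)-B(d)=m+O(1).
\end{equation}
A curve of degree $d$ and genus $g$ has $\chi(\sI_C(n))=g-G_n(d)$. For $K=\sI_C(m)$ the numbers \eqref{chi} are therefore
\begin{equation}\label{type}
r=G_{m-2}(d)-g,\quad w=r+a,\quad u=m+w-2r,\quad v=m+1-2w+r.
\end{equation}
We call \eqref{type} the \emph{type} of $(d,g)$. The \emph{reduced type} is the type itself if $a\geq0$, and its reverse if $a<0$. Put $\Delta=B(d)-g$, and let $\theta=(m+1)^2-2d$ if $a\geq0$ and $\theta=2d-m^2$ if $a<0$. The reduced type has rank $\pm1$ and is given by
\begin{equation}\label{reduced}
u=m^*+|a|-\Delta,\qquad r=\Delta,\qquad w=\Delta+|a|,\qquad v=\theta-\Delta.
\end{equation}
Resolutions of curves by sums of the bundles $\Omega^i(j)$ are a standard tool; see \cite{Chang}. We need the following version.

\begin{proposition}\label{curves}
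Suppose that the numbers \eqref{reduced} are nonnegative, that $w\geq4r$ or $v\geq3r+3$, and that the general Beilinson complex of this type is stable. Then there is a smooth connected stable curve of degree $d$ and genus $g$. If $d+g$ is odd, it can be chosen $\sigma$-invariant.
\end{proposition}

\begin{proof}
A general map $R\otimes E_2\to\sB$ is injective on every fibre. If $w\geq4r$, this holds because a basis of $\Lambda^1$ embeds $E_2$ as a subbundle of $E_1^{\oplus4}$. If $v\geq3r+3$, it holds because $E_2^\vee$ is globally generated of rank $3$.

The cokernel $F$ of this map is a vector bundle, and $F(1)$ is generated by $H^0(\sB(1))$. The complex is quasi-isomorphic to a general map $U\otimes\sO(-1)\to F$, where the two ranks differ by one. By Bertini's theorem this map degenerates along a smooth curve $C$. By the Hilbert--Burch theorem, the complex (if $a\geq0$) or its dual (if $a<0$) resolves a twist of $\sI_C$. Comparing Hilbert polynomials by means of \eqref{chi}, we find that this twist is $\sI_C(m)$ and that $C$ has degree $d$ and genus $g$. The resolution gives $H^1(\sI_C)=0$; for this, note that the hypotheses force $r=0$ when $m=2$. Thus $C$ is connected and stable.

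Now let $d+g$ be odd, and use the type \eqref{type}. If $m$ is even, then $u$ and $w$ are even. If $m$ is odd, then $r$ and $v$ are even. The involution $\sigma$ lifts to $E_i$ with square $(-1)^i$. The parities allow us to give the multiplicity space of $E_i$ an antilinear map with square $(-1)^{m+i}$. This defines a real structure on $\Hom(\sA,\sB)$. Its real points are Zariski dense, and they give $\sigma$-invariant curves.
\end{proof}

\section{Stability of the general complex}

\subsection{A dimension count}
We regard $\mu$ also as a map $R\otimes\Lambda^1\to W\otimes\Lambda^2$.

\begin{lemma}\label{kappa}
Let $\mu$ be general. Then every subspace $W'\subset W$ satisfies
$$\dim\{z\in R\otimes\Lambda^1:\ \mu z\in W'\otimes\Lambda^2\}\leq\kappa\dim W',$$
where we may take $\kappa=4$ if $r\leq w$ and $w\geq2$, and $\kappa=4/3$ if $3r\leq w$.
\end{lemma}

\begin{proof}
The condition is open in $\mu$, so one example suffices in each case. Let $e_1,\dots,e_4$ be a basis of $\Lambda^1$, and let $H$ be the span of $e_1,e_2,e_3$.

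In the first case we may assume that $R=W$. Take $\mu=\mu_1e_1+\mu_2e_2+\mu_3e_3$ with $\mu_1=1$ and $[\mu_2,\mu_3]$ invertible. If $z=\sum_{i\leq3}z_ie_i$ and $\mu z=0$, then $z_i=\mu_iz_1$ and $[\mu_2,\mu_3]z_1=0$. Hence $R\otimes H\to W\otimes\Lambda^2H$ is bijective. Modulo $W'$, this map has rank $3\dim W/W'$, while $R\otimes e_4\to W\otimes(H\wedge e_4)$ has rank at least $\dim W/W'$. The inequality follows.

In the second case let first $r=1$, $w=3$ and $\mu=(e_1,e_2,e_3)^T$. For $\dim W'=0,1,2,3$ the left-hand side is $0,0,1,4$. The inequality passes to direct sums, as one sees by filtering $W'$ by the summands. It is not affected by enlarging $W$.
\end{proof}

\begin{theorem}\label{general}
The general Beilinson complex of type $(u,r,w,v)$ and of rank $\epsilon=\pm1$ is stable in each of the following cases:
\begin{itemize}
\item[(i)] $r\leq w\leq4r$, $w\geq2$ and $0\leq u-5w<2\sqrt r$;
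\item[(ii)] $3r\leq w$ and $4w\leq u\leq5w$;
\item[(iii)] $6r\leq w$ and $3w\leq u\leq5w$;
\item[(iv)] $r\leq3$, $w\geq150$ and $u\leq3w$.
\end{itemize}
\end{theorem}

\begin{proof}
The argument is an incidence count of the kind used for quiver representations in \cite{Sch}. Suppose that the general complex is not stable. By Proposition \ref{criterion} and Lemma \ref{square}, for general $\varphi$ there is $\xi\neq0$ with $\varphi\xi\varphi=0$ and $\xi\varphi\xi=0$. Let
$$\mathbf a=(\Phi X+\mu Z,\ \mu Y),\qquad\mathbf b=\begin{pmatrix}X\mu\\Z\mu+Y\Psi\end{pmatrix}$$
be the first row of $\varphi\xi$ and the second column of $\xi\varphi$. The first equation gives
\begin{equation}\label{first}
\mathbf a\begin{pmatrix}\Phi\\L\end{pmatrix}=0,\qquad(L,\Psi)\,\mathbf b=0,
\end{equation}
and the second gives
\begin{equation}\label{second}
X\mathbf a=0,\qquad\mathbf bY=0,\qquad YLX=-Z(\Phi X+\mu Z)-Y\Psi Z.
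\end{equation}
Let $W'\subset W$ be the smallest subspace such that $\mathbf a$ takes values in $W'\otimes\Lambda$. Let $R'\subset R$ be the largest subspace on which $\mathbf b$ vanishes. By \eqref{second} we have flags
$$\im Y\subset R'\subset R,\qquad W'\subset\Ker X\subset W.$$
Denote the dimensions of their successive quotients by $r_1,r_2,r_3$ and $w_1,w_2,w_3$. Thus $Y$ has rank $r_1$ and $X$ has rank $w_3$. Moreover $\mu$ maps $\im Y$ into $W'\otimes\Lambda^1$, and $R'$ into $\Ker X\otimes\Lambda^1$.

We bound the dimension of the set of pairs $(\varphi,\xi)$ with given $r_i,w_i$ and with $\mu$ as in Lemma \ref{kappa}. We choose the data in the following order, counting parameters for the flags and for $\xi$, and conditions for $\varphi$.
\begin{enumerate}
\item The flags depend on $\sum_{i<j}(r_ir_j+w_iw_j)$ parameters. They impose $4(r_1w_2+r_1w_3+r_2w_3)$ conditions on $\mu$.
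\item $X$ and $Y$ depend on $uw_3+vr_1$ parameters.
\item On $\Ker X$ the map $\mu Z$ takes values in $W'\otimes\Lambda^2$. Hence $Z$ depends on at most $4rw_3+\kappa w_1(w-w_3)$ parameters.
\item The restriction $\Phi|_{\im X}$ is determined modulo $W'$, and $Y\Psi$ is determined on $R'$. These are $6w_3(w-w_1)+6r_1(r-r_3)$ conditions.
\item Once $\Phi|_{\im X}$ and $Y\Psi$ are chosen, \eqref{second} determines $YLX$. These are $4r_1w_3$ conditions.
\item Now $\mathbf a$ and $\mathbf b$ are known. Multiplication by $\mathbf a$ is a linear map of rank $w_1$ from $(W\otimes\Lambda^2)\oplus(V\otimes\Lambda^3)$ to $W\otimes\Lambda^4$. So \eqref{first} imposes $(u-w_3)w_1$ conditions on the restrictions of $\Phi$ and $YL$ to a complement of $\im X$.
\item Likewise, \eqref{first} imposes $(v-r_1)r_3$ conditions on the components of $\Psi$ and $L|_{\im X}$ in $\Ker Y$, taken with respect to a complement of $\Ker Y$.
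\end{enumerate}
The conditions in different steps concern different blocks of $\varphi$. Let $f$ be the number of conditions minus the number of parameters. For some $r_i,w_i$ our set dominates the space of all $\varphi$. Its fibres have positive dimension, because $\xi$ can be rescaled. Hence $f\leq-1$ for these $r_i,w_i$. We shall show that always $f>-1$.

Put
$$\bar w=w_1+w_3,\quad\bar r=r_1+r_3,\quad\delta=w_1-w_3,\quad\delta'=r_1-r_3,$$
$$p=u-(1+\kappa)w,\qquad p'=5w-u.$$
Eliminating $r_2$ and $w_2$, we obtain
\begin{align*}
f={}&pw_1+p'w_3+w_1^2+w_3^2-(6-\kappa)w_1w_3\\
&+(4w+5r-v)r_1+(v-r)r_3+r_1^2+r_3^2-6r_1r_3-4r_1w_1-4r_3w_3.
\end{align*}
We now use the relations
$$v=2w+3r+\epsilon-p',\qquad4r_1w_1+4r_3w_3=2\bar r\bar w+2\delta\delta',\qquad4r_1r_3\leq r\bar r.$$
They give
\begin{equation}\label{key}
f\geq(\delta-\delta')^2+pw_1+p'w_3-(4-\kappa)w_1w_3+2\bar r(w-\bar w)+(p'-\epsilon)\delta'+r\bar r.
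\end{equation}

In case (i) take $\kappa=4$, so that $p=-p'=u-5w$. Then
$$f\geq(\delta-\delta')^2+p(\delta-\delta')+(r-1)\bar r.$$
If $\bar r\geq1$, this is at least $r-1-p^2/4>-1$. If $\bar r=0$, then $X\mu=0$. Since $\mu$ is general and $w\leq4r$, its coefficients span $W$, so $X=0$. Hence $w_3=0$ and $f\geq w_1^2+pw_1\geq0$.

In the other cases take $\kappa=4/3$. Then $p,p'\geq0$ and $p+p'=(4-\kappa)w=8w/3$. Since $\bar w\leq w$,
$$pw_1+p'w_3-(4-\kappa)w_1w_3=pw_1\Bigl(1-\frac{w_3}w\Bigr)+p'w_3\Bigl(1-\frac{w_1}w\Bigr)\geq\tfrac12\min(p,p')\,\bar w.$$
As $r\bar r\geq|\delta'|$, the inequality \eqref{key} yields
\begin{equation}\label{key2}
f\geq\tfrac12\min(p,p')\,\bar w+r_3\bigl(2(w-\bar w)-p'\bigr).
\end{equation}
If $p'\leq2w$, the last term is at least $-p'\bar wr/w$. In case (ii) we have $p\geq p'$ and $r/w\leq1/3$. In case (iii) we have $p\geq p'/3$ and $r/w\leq1/6$. In both cases $f\geq0$.

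In case (iv) the inequality $v\geq0$ gives $2w\leq p'\leq2w+10$, and so $p\geq90$. Furthermore $\bar w\geq1$: otherwise $X=0$, $\mu Y=0$ and $\mu Z=0$, and Lemma \ref{kappa} with $W'=0$ gives $\xi=0$. Now \eqref{key2} gives $f\geq45\bar w-3(2\bar w+10)>0$.
\end{proof}

\subsection{Kronecker modules}
If $r=0$, then $\xi$ reduces to $X$, and $\varphi\xi\varphi$ reduces to $\Phi X\Phi$. Stability then depends only on the $6$-Kronecker module $\Phi:U\to W\otimes\Lambda^2$. Call the pair $(u,w)$ \emph{regular} if the form $\tr(\Phi X\Phi X')$ on $\Hom(W,U)$ is nondegenerate for general $\Phi$.

\begin{proposition}\label{kronecker}
A pair $(u,w)\neq(0,0)$ is regular if and only if $u^2-6uw+w^2\leq\gcd(u,w)^2$.
\end{proposition}

\begin{proof}
Transposition shows that regularity is symmetric in $u$ and $w$. The pair $(u,0)$ is regular. If $u>6w>0$, then $\Phi$ has a kernel, and $(u,w)$ is not regular.

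If $u\leq6w$, we may regard $U$ as a general subspace of $W\otimes\Lambda^2$. Our form is then the restriction to $\Hom(W,U)$ of the nondegenerate form $\tr(SS')$ on $\End(W)\otimes\Lambda^2$. The orthogonal complement of $\Hom(W,U)$ is the transpose of $\Hom(W^*,U^\perp)$, where $U^\perp\subset W^*\otimes\Lambda^2$ has dimension $6w-u$. A subspace is nondegenerate exactly when its orthogonal complement is. Hence $(u,w)$ is regular if and only if $(6w-u,w)$ is.

Theorem \ref{general}(iii), with $r=0$ and $v=u-3w+1$, shows regularity for $3w\leq u\leq5w$. By the above it also holds for $w\leq u\leq3w$.

The two operations $(u,w)\mapsto(w,u)$ and $(u,w)\mapsto(6w-u,w)$ preserve $Q=u^2-6uw+w^2$ and $\gcd(u,w)$. By decreasing $u+w$ we arrive at one of three situations:
$$w\leq u\leq3w,\qquad w=0,\qquad u>6w>0.$$
In these we have, respectively, $Q<0$, $Q=\gcd(u,w)^2$ and $Q>w^2\geq\gcd(u,w)^2$.
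\end{proof}

\section{Obstructions and curves of extremal genus}

\subsection{Necessary conditions}
The first lemma is the standard argument mentioned in the introduction (cf.\ \cite{EH,Per}).

\begin{lemma}\label{bound}
A smooth stable curve of degree $d\geq3$ and genus $g$ satisfies $g\leq B(d)$. For a general deformation $C$ of it, and $K=\sI_C(m)$, the sheaves $K(-1)$ and $K(-2)$ have cohomology only in degree $1$. Moreover $\sum_ih^i(K)\leq v+2r$, in the notation of \eqref{type}.
\end{lemma}

\begin{proof}
Let $Q$ be a smooth quadric transverse to the curve. Since $N(-2)$ has no cohomology, the map $C\mapsto C\cap Q$ is \'etale. So we may assume that $\Gamma=C\cap Q$ consists of $2d$ general points. As $m^2\leq2d<(m+1)^2$, we have $H^0(\sI_{\Gamma/Q}(n))=0$ for $n\leq m-1$, and $H^1(\sI_{\Gamma/Q}(n))=0$ for $n\geq m$. The sequences
$$0\to\sI_C(n-2)\to\sI_C(n)\to\sI_{\Gamma/Q}(n)\to0$$
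now give $H^0(\sI_C(n))=0$ for $n\leq m-1$ and $H^2(\sI_C(n))=0$ for $n\geq m-2$. Therefore $r=h^1(K(-2))$ and $w=h^1(K(-1))$ are nonnegative, which means that $g\leq B(d)$. The sequence with $n=m$ also gives $h^1(K)\leq r$, and the last claim follows.
\end{proof}

\begin{proposition}\label{obstruction}
Let $K$ be a stable complex such that $K(-1)$ and $K(-2)$ have cohomology only in degree $1$. Define $u,r,w$ by \eqref{chi}, and let $s=\sum_ih^i(K)$. Then
$$w(u+4r-6w)\leq rs.$$
If $r=0$ and $w>0$, then $(u,w)$ is regular.
\end{proposition}

\begin{proof}
Let $K_1$ be the cone of the evaluation map $\RG(K)\otimes\sO\to K$. Let $K_0$ be the fibre of the coevaluation map
$$K_1\to\RHom(K_1,\sO(-2))^*\otimes\sO(-2)\simeq\sO(-2)^{\oplus r}[2].$$
Then
$$\RG(K_0)=\RG(K_0(-2))=0,\qquad\RG(K_0(-1))=\RG(K(-1)),$$
and $\chi(K_0(-3))=u+4r$. In particular $h(K_0,\sO)=h(K_0,\sO(-2))=0$, and so
\begin{equation}\label{estimate}
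h(K_0,K_0)=h(K_0,K)\leq h(K,K)+s\,h(\sO,K)+r\,h(\sO(-2),K)=2rs.
\end{equation}

By Beilinson's theorem \cite{Bei}, $K_0$ lies in the triangulated category generated by $E_3$ and $E_1$. This is the derived category of $6$-Kronecker modules, in which every object is the sum of its shifted cohomology modules. Since $\RG(K_0(-1))$ is concentrated in degree $1$, $K_0$ is the direct sum of a number $n$ of shifts of $E_3$ and of a Beilinson complex $K_0'$ of type $(u',0,w,0)$ with $\Phi$ injective. Thus $u'\leq6w$ and $n\geq u+4r-6w$. Since $h(E_3,K_0')=w$, we have
$$h(K_0,K_0)\geq2nw+h(K_0',K_0').$$
Together with \eqref{estimate} this proves the inequality. If $r=0$ and $w>0$, it shows that $n=0$, $u'=u$ and $K_0'$ is stable.
\end{proof}

Applying this to the sheaf $K$ of Lemma \ref{bound}, we find that every smooth stable curve with $a\geq0$ satisfies
\begin{equation}\label{conic}
am\leq5a^2+6a\Delta+4\Delta^2+\Delta,\qquad\Delta=B(d)-g.
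\end{equation}

\subsection{Curves of genus $B(d)$}

\begin{proof}[Proof of Theorem \ref{B}]
The reduced type of $(d,B(d))$ is $(m^*+|a|,0,|a|,\theta)$. By Proposition \ref{kronecker}, the inequality in the theorem says that the pair $(m^*+|a|,|a|)$ is regular. If it holds, Proposition \ref{curves} gives the required curve.

Conversely, suppose that such a curve exists and that $a\neq0$. Let $K$ be as in Lemma \ref{bound}. Apply Proposition \ref{obstruction} to $K$ if $a>0$, and to the derived dual $K^\vee(-1)[1]$ if $a<0$; the latter satisfies the hypothesis by Serre duality. It follows that the pair is regular. For $a=0$ the inequality always holds.
\end{proof}

\begin{example}
The first degrees in which $B(d)$ is not attained are $14$, $20$ and $22$, where $B(d)$ equals $22$, $45$ and $54$. The pair $(d,g)=(9,8)$ lies below the threshold $(\sqrt2-1)/2$. It occurs nonetheless, because its reduced type has $(u,w)=(6,1)$.
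\end{example}

\section{The least degree}

\subsection{Curves close to the bound}
Write $t_+=\max(t,0)$. All $O(\cdot)$ below have absolute constants.

\begin{proposition}\label{base}
For every sufficiently large $d$ there is an integer $\Delta_0$ with
$$0\leq\Delta_0\leq\tfrac16(m-4|a|)_++O(1)$$
and the following property. For each integer $k$ with $0\leq k\leq\min(3,\theta)$, there is a smooth connected stable curve of degree $d$ and genus $g=B(d)-\Delta_0-k$. It can be chosen $\sigma$-invariant if $d+g$ is odd.
\end{proposition}

\begin{proof}
We use the reduced type \eqref{reduced} with $\Delta=\Delta_0+k$. It has $u-5w=m^*-4|a|-6\Delta$.

If $|a|\leq\frac3{20}m^*$, put $\Delta_0=\lfloor(m^*-4|a|)/6\rfloor-3$. Then $0\leq u-5w\leq23$ and $r\geq m^*/15-4$, so case (i) of Theorem \ref{general} applies.

If $\frac3{20}m^*<|a|\leq\frac14m^*$, put $\Delta_0=\lceil(m^*-4|a|)/6\rceil$. Then $0\leq5w-u\leq23$ and $r\leq m^*/15+4$, so case (ii) applies. In both of these cases $v=2w+3r+O(1)\geq3r+3$.

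If $|a|>\frac14m^*$, put $\Delta_0=0$. Then $r\leq3$, $u\leq5w$, $v=\theta-k\geq0$ and $w\geq4r$, so case (iii) or (iv) applies.

In each case the claim follows from Proposition \ref{curves}.
\end{proof}

\subsection{Attaching plane curves}
The next lemma rests on the description of normal bundles of nodal curves in \cite{HH}. The vanishing argument in it is Larson's gluing lemma for curves in a hyperplane \cite[\S2]{Lar}.

\begin{lemma}\label{move}
Let $C$ be a smooth connected stable curve of degree $d$ and genus $g$. Let $e\geq2$ and
$$0\leq\gamma\leq\min\left\{\tbinom{e-1}2,\ d+1-e\right\}.$$
Then there is a smooth connected stable curve of degree $d+e$ and genus $g+2\gamma+e-2$. If $C$ is $\sigma$-invariant, there is also a $\sigma$-invariant one of degree $d+2e$ and genus $g+2(2\gamma+e-2)$.
\end{lemma}

\begin{proof}
Let $H$ be a general plane. By Severi's theorem there is an irreducible nodal curve of degree $e$ and geometric genus $\gamma$ in $H$. Let $\nu:C'\to H$ be its normalisation, with normal bundle $N_\nu=\omega_{C'}(3)$. Choose a set $\Gamma$ of $k=\gamma+e-1\leq d$ general points on $C'$. Then $\omega_{C'}(1)(-\Gamma)$ has no cohomology, and neither does its Serre dual $\sO_{C'}(-1)(\Gamma)$. In particular $H^1(N_\nu(-\Gamma))=0$, so after deforming $(\nu,\Gamma)$ the set $\nu(\Gamma)$ is a general set of $k$ points in $H$.

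Since $H^1(N_C(-1))=0$, we can deform $C$ so that it meets $H$ transversally in a set containing $\nu(\Gamma)$. Gluing $C$ to $C'$ along $\Gamma$, we obtain an unramified map $\psi$ from a connected nodal curve. It has degree $d+e$ and genus $g+\gamma+k-1=g+2\gamma+e-2$.

The restriction of $N_\psi$ to each component is the normal bundle of that component, with simple poles allowed at $\Gamma$ in the direction of the other component. A section has a pole on one branch of a node if and only if it has one on the other \cite{HH}. By transversality there is an exact sequence of vector bundles
$$0\to N_\nu\to N_\psi|_{C'}\to\sO_{C'}(1)(\Gamma)\to0.$$
Let $s$ be a section of $N_\psi(-2)$. Its image in $\sO_{C'}(-1)(\Gamma)$ is zero. Hence $s|_{C'}$ lies in $N_\nu(-2)$ and $s$ has no poles. Thus $s|_C\in H^0(N_C(-2))=0$, and then $s|_{C'}\in H^0(\omega_{C'}(1)(-\Gamma))=0$. As $\chi(N_\psi(-2))=0$, the bundle $N_\psi(-2)$ has no cohomology.

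It follows that $H^1(N_\psi(-1))=H^1(N_\psi)=0$, so the deformations of $\psi$ are unobstructed. Using a general plane through a given point of $\oP^3$, we see that $H^0(N_\psi)$ maps onto the restriction of $N_\psi$ to the preimage of that point. Hence all nodes can be smoothed, and a general deformation of $\psi$ has no double points. It is therefore an embedding of a smooth curve, and this curve is stable by semicontinuity.

Now let $C$ be $\sigma$-invariant. By stability, intersection with $H\cup\sigma(H)$ is a local isomorphism from the Hilbert scheme to the space of pairs of $d$-tuples in $H$ and in $\sigma(H)$. So the $\sigma$-invariant deformations of $C$ cut out a nonempty Euclidean open set of $d$-tuples in $H$, and we can keep $C$ invariant in the construction above. Attach $C'$ along $\Gamma$ and its conjugate along $\sigma(\Gamma)$. The vanishing argument, applied twice, shows that the resulting real map $\psi$ has $H^0(N_\psi(-2))=0$. Its deformation space is smooth, so the real deformations are Zariski dense in it, and a general one gives the required curve.
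\end{proof}

The largest increase of the genus in the first part of the lemma is
\begin{equation}\label{gain}
2\min\left\{\tbinom e2,\ d\right\}-e.
\end{equation}

\begin{proposition}\label{range}
There is a constant $c_0$ such that, for all sufficiently large $d$, a smooth connected stable curve of degree $d$ and genus $g$ exists whenever
$$\max\left\{|a|,\tfrac m4\right\}+c_0\leq B(d)-g\leq\tfrac12m^2.$$
\end{proposition}

\begin{proof}
Put $e=m$ and $d_0=d-m=\binom m2+a$. Suppose first that $2d_0$ is not a square, so that $\theta\geq1$ for the degree $d_0$. The number $|a|$ belonging to $d_0$ differs from that belonging to $d$ by $O(1)$. Proposition \ref{base} therefore gives stable curves of degree $d_0$ with two consecutive genera, both at least
$$B(d_0)-\tfrac16(m-4|a|)_+-O(1).$$

We have $G_{m-2}(d)-G_{m-3}(d_0)=m(m-2)+a$. Since $B(d_0)$ is the second largest of the $G_n(d_0)$, it is at least $G_{m-3}(d_0)+\min(a,0)$. Hence
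$$B(d)-B(d_0)\leq m(m-2)+a.$$
The gain \eqref{gain}, applied in degree $d_0$, is $m(m-2)+2\min(a,0)$. So Lemma \ref{move} gives curves of degree $d$ with two consecutive genera, both at least
$$B(d)-|a|-\tfrac16(m-4|a|)_+-O(1)\ \geq\ B(d)-\max\left\{|a|,\tfrac m4\right\}-O(1).$$
Decreasing $\gamma$ lowers the genus in steps of $2$, by up to $m^2+O(m)$ in total. This covers the stated range.

If $2d_0$ is a square, then $|a|=m/2+O(1)$. For $a>0$ take $e=m+1$ and start from degree $d_0-1$. This raises the gain by $m+O(1)$ and lowers $B$ by $m+O(1)$. For $a<0$ take $e=m-1$ and start from degree $d_0+1$, which has the opposite effect on both. In either case the estimate above is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The inequality $D_P(g)\geq D(g)$ is Lemma \ref{bound}. Let $g$ be large and $d\in\{D(g)+1,D(g)+2\}$. By \eqref{growth},
$$m-O(1)\leq B(d)-g\leq3m+O(1),$$
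so Proposition \ref{range} applies. Lemma \ref{move} with $e=2$ and $\gamma=0$ raises the degree by $2$ and keeps the genus. This gives all degrees $d\geq D(g)+1$.

For each $d$, the genera with $D(g)=d$ are those for which $\Delta=B(d)-g$ lies in an interval $[0,m+O(1)]$. There are $m+O(1)$ degrees with a given $m$, and they account for $m^2+O(m)$ genera. By Proposition \ref{range}, the number of these genera with $D_P(g)\neq D(g)$ is at most
$$\sum_a\Bigl(\max\left\{|a|,\tfrac m4\right\}+c_0\Bigr)=\tfrac5{16}m^2+O(m).$$
On the other hand, \eqref{conic} fails when $m/20\leq a\leq m/10$ and $0\leq\Delta\leq m/100$. This gives at least $m^2/2000-O(m)$ genera with $D_P(g)=D(g)+1$. Summing over $m$ proves both statements about density.
\end{proof}

\subsection{Real curves}

\begin{proof}[Proof of Theorem \ref{C}]
If $C$ is $\sigma$-invariant, then $H^0(\sO_C(1))$ and $H^1(\sO_C(1))$ are quaternionic vector spaces. Hence $d+1-g$ is even.

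Conversely, let $d$ be large. Choose $e=m+O(1)$ so that the degree $d_0=d-2e$ has $\theta\geq3$. Of the four consecutive genera given by Proposition \ref{base} in degree $d_0$, two are realised by $\sigma$-invariant curves. These two differ by $2$ and are equal to $B(d_0)-O(m)$.

Apply the second part of Lemma \ref{move} to these two curves. By \eqref{gain}, the largest increase of the genus is $2m^2+O(m)$, and by \eqref{growth} also $B(d)-B(d_0)=2m^2+O(m)$. Decreasing $\gamma$ lowers the genus in steps of $4$. So for some constant $c_1$ we obtain $\sigma$-invariant stable curves of degree $d$ and of every genus $g$ such that
$$d+g\ \text{is odd}\qquad\text{and}\qquad c_1m\leq B(d)-g\leq m^2.$$
By \eqref{growth} there is a constant $c$ such that, for large $g$, this range includes the two smallest degrees $d\geq D(g)+c$ with $d+g$ odd. The second part of Lemma \ref{move} with $e=2$ and $\gamma=0$ raises the degree by $4$ and keeps the genus, which gives all the remaining degrees.
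\end{proof}

\end{document}
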